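\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\W}{{\sf W}}
\newcommand{\FPT}{{\sf FPT}}
\newcommand{\alt}{{\sf alt}}
\newcommand{\VR}[1]{\textsc{Vertex-Removal to $#1$}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\hfill\textbf{Parameter:} $k$\\ \textbf{Input:} #2\\ \textbf{Question:} #3
\end{minipage}}\par\medskip}

\title{Graph Modification to First-Order Logic Properties\\ and the W-Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Fix a first-order sentence $\phi$ and ask whether a graph can be turned into a model of $\phi$ by removing at most $k$ vertices. Let $b$ be the number of quantifier blocks of $\phi$, not counting a leading existential block. Fomin, Golovach and Thilikos proved that the problem is fixed-parameter tractable for $b\le 2$ and can be $\W[2]$-hard for $b\ge3$. We determine the exact complexity of every quantifier prefix with $b\geq 3$: the problem always belongs to $\W[b-1]$, and it is $\W[b-1]$-complete for some sentence with that prefix. For edge removal, completion and editing with $b\ge2$, the exact level is $\W[b]$, apart from the prefixes $\forall\exists\forall\cdots$ with one variable per block. We also show that the known branching algorithm for vertex removal has the optimal base under SETH, and we list the prefixes that guarantee polynomial kernels for the edge problems.
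\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{graph modification problem} one has to reach a prescribed property by a few changes to the input graph. Such problems are central to parameterized complexity~\cite{Cygan}, and there are so many of them that it is natural to classify whole families at once. One way to do so is to group the target properties by the shape of the formulas that define them.

For first-order logic (FOL) this was begun by Fomin, Golovach and Thilikos~\cite{FGT}. They proved that vertex removal is $\FPT$ for all $\Sigma_3$-sentences and $\W[2]$-hard for some $\Pi_3$-sentence. For edge modification, they located the border between $\Sigma_2$ and $\Pi_2$. These dichotomies were later refined to individual prefixes. Bannach, Chudigiewitsch and Tantau~\cite{BCT} showed that $\forall\exists\forall$ already gives a $\W[2]$-hard vertex-removal problem, and placed the tractable cases in parameterized circuit classes. Chudigiewitsch, Gr\"undel, Komusiewicz, Morawietz and Tantau~\cite{CGKMT} carried out the corresponding analysis for edges.

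On the intractable side, these classifications end with $\W[2]$-hardness. An upper bound comes from the logical characterization of the $\W$-hierarchy by Downey, Fellows and Regan~\cite{DFR}, which puts modification to a $\Pi_t$-property in $\W[t]$. This leaves a gap for vertex removal already at $\Pi_3$, and the gap widens with every alternation.

\medskip\noindent\textbf{Our results.}
Let $\phi$ be a fixed FOL-sentence on simple undirected graphs in prenex normal form. We study the problems introduced in~\cite{FGT}.

\defproblem{\VR{\phi}}{A graph $G$ and an integer $k\ge 0$.}{Does $G-S\models\phi$ hold for some set $S$ of at most $k$ vertices?}

\defproblem{\textsc{Edge-Editing to $\phi$}}{A graph $G$ and an integer $k\ge 0$.}{Does $G\triangle F\models\phi$ hold for some set $F$ of at most $k$ pairs of vertices?}

\noindent Restricting $F$ to edges or to non-edges of $G$ gives \textsc{Edge-Removal to $\phi$} and \textsc{Edge-Completion to $\phi$}. We call these three the \emph{edge problems}.

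We view the prefix of $\phi$ as a word $p$ over $\{\forall,\exists\}$. A \emph{block} of $p$ is a maximal run of equal letters. Let $b(p)$ be the number of blocks that remain after all leading $\exists$'s are erased. Thus $b(p)\le t$ exactly for the prefixes of $\Sigma_{t+1}$-sentences. We write $\alt_t$ for the word $\forall\exists\forall\cdots$ of length $t$. By~\cite{FGT}, vertex removal is $\FPT$ if $b(p)\le2$. Our main theorem settles all other prefixes.

\begin{theorem}\label{thm:vertex}
Let $p$ be a prefix with $b=b(p)\geq 3$.
\begin{itemize}
\item[(i)] For every sentence $\phi$ with prefix $p$, \VR{\phi} is in $\W[b-1]$.
\item[(ii)] For some sentence $\phi$ with prefix $p$, \VR{\phi} is $\W[b-1]$-complete.
\end{itemize}
\end{theorem}

In particular, the hard vertex-removal problems of~\cite{FGT,BCT} are $\W[2]$-complete. Every further alternation costs exactly one level of the hierarchy, and the lengths of the blocks play no role.

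On the tractable side the lengths do matter. For $p=\exists^r\forall^s\exists^t$, the algorithm of~\cite{FGT} is polynomial if $s\le1$ and takes time $s^k n^{\Oh(1)}$ otherwise. We determine when its base can be lowered, assuming the Strong Exponential Time Hypothesis (SETH).

\begin{theorem}\label{thm:seth}
Let $p=\exists^r\forall^s\exists^t$ with $s\ge2$.
\begin{itemize}
\item[(i)] If $t=0$, then there is $\varepsilon>0$ such that \VR{\phi} is solvable in time $(s-\varepsilon)^kn^{\Oh(1)}$ for every $\phi$ with prefix $p$.
\item[(ii)] If $t\ge1$, then for some $\phi$ with prefix $p$ there is no such algorithm for any $\varepsilon>0$, unless SETH fails.
\end{itemize}
\end{theorem}

Part (i) is a direct consequence of known algorithms for \textsc{Hitting Set}. The case $s=2$ of (ii) follows from the work of Hartung, Komusiewicz and Nichterlein on \textsc{2-Club}~\cite{HKN}. They also rule out a polynomial kernel for that problem unless ${\sf NP}\subseteq{\sf coNP}/{\sf poly}$. Together with~\cite{FGT}, this already identifies the prefixes $\exists^r\forall^s\exists^t$ that guarantee a polynomial kernel for vertex removal: those with $s\le1$ or $r=t=0$.

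The edge problems lie one level higher, with one family of exceptions.

\begin{theorem}\label{thm:edge}
Fix one of the edge problems and a prefix $p$ with $b=b(p)\ge2$.
\begin{itemize}
\item[(i)] For every $\phi$ with prefix $p$, the problem is in $\W[b]$. If $p=\alt_b$, it is also in $\W^*[b-1]$.
\item[(ii)] If $p\neq\alt_b$, the problem is $\W[b]$-complete for some $\phi$ with prefix $p$. If $p=\alt_b$ and $b\ge3$, it is $\W[b-1]$-hard for some $\phi$ with prefix $p$.
\end{itemize}
\end{theorem}

The $\W[2]$-hardness statements in (ii) are from~\cite{CGKMT}. The class $\W^*[t]$ is the variant of $\W[t]$ introduced by Downey, Fellows and Taylor~\cite{DFT}. Since $\W^*[2]=\W[2]$~\cite{DF98}, the exact level of $\alt_3$ is $\W[2]$. The prefix $\alt_2$ gives only polynomial problems~\cite{CGKMT}. For $\alt_b$ with $b\ge4$, our two bounds match if $\W^*[b-1]=\W[b-1]$, which we do not prove.

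Finally, we refine the kernelization dichotomy of~\cite{FGT} for edges to individual prefixes.

\begin{theorem}\label{thm:kernel}
Fix one of the edge problems and a prefix $p$.
\begin{itemize}
\item[(i)] If $p$ is a subsequence of $\forall\exists$, of $\forall\forall\forall$, or of some $\exists^r\forall$, then the problem has a polynomial kernel for every $\phi$ with prefix $p$.
\item[(ii)] Otherwise, for some $\phi$ with prefix $p$, it has no polynomial kernel unless $\FPT=\W[2]$ or ${\sf NP}\subseteq{\sf coNP}/{\sf poly}$.
\end{itemize}
\end{theorem}

Section~\ref{sec:prelim} collects definitions and known results. Parts (i) of the four theorems are proved in Section~\ref{sec:upper}, and parts (ii) in Section~\ref{sec:lower}. Section~\ref{sec:concl} discusses the limits of such classifications.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Sets.}
We write $[k]=\{1,\dots,k\}$. Bold letters denote tuples, which may have repeated entries, and juxtaposition denotes concatenation. A set \emph{hits} a family of sets if it intersects every member.

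\paragraph{Graphs.}
Graphs are finite, simple, undirected and uncolored, and $n$ is the number of vertices of the input graph. The graph $G\triangle F$ arises from $G$ by reversing the adjacency of every pair in $F$. Two distinct vertices are \emph{twins} if they have the same open neighborhood, so twins are nonadjacent. A sequence $x_1\cdots x_j$ is an \emph{induced path} if its entries are distinct and exactly the consecutive ones are adjacent.

\paragraph{Formulas.}
Atomic formulas are $x=y$ and $x\sim y$ (adjacency). The sentence $\phi$ is always fixed, and constants in $\Oh(\cdot)$ may depend on it. If $p'$ is a subsequence of $p$, then inserting unused variables turns a sentence with prefix $p'$ into one with prefix $p$ that is equivalent on nonempty graphs. Our vertex-removal reductions have $k<n$, so all our lower bounds pass from $p'$ to $p$.

We use the evaluation game of a prenex sentence. The variables receive vertices in the order of the prefix. \emph{Verifier} chooses the existential ones and \emph{Falsifier} the universal ones. Verifier wins if the quantifier-free part becomes true. The sentence holds if and only if she has a winning strategy.

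\paragraph{Parameterized Complexity.}
See~\cite{Cygan,FG} for parameterized reductions, kernels and SETH. A gate of a Boolean circuit is \emph{large} if it has more than two inputs. The \emph{weft} of a circuit is the maximum number of large gates on a path from an input to the output. The \emph{weight} of an assignment is its number of true inputs. A problem is in $\W[t]$ if it has a parameterized reduction to the question whether a circuit of weft at most $t$ and constant depth has a satisfying assignment of weight $K$, where $K$ is the parameter. Allowing the depth to be bounded by a computable function of the parameter gives $\W^*[t]$; see~\cite{DFT,CFG}. In membership proofs we may ask for weight \emph{at most} $K$, because $K$ unused inputs can be added.

A \emph{$d$-formula} over a set $X$ of Boolean variables is a rooted tree with all leaves at depth $d$, each labeled by a variable. Inner nodes of even depth, including the top node at depth $0$, are conjunctions. Inner nodes of odd depth are disjunctions. A leaf labeled $v$ stands for $v$ if $d$ is even and for $\neg v$ if $d$ is odd. We identify an assignment with its set of true variables.

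\begin{proposition}[Downey and Fellows; see {\cite[Chapter~7]{FG}}]\label{prop:wsat}
For every $d\ge2$, deciding whether a $d$-formula has a satisfying assignment of weight exactly $k$ is $\W[d]$-complete.
\end{proposition}

\begin{proposition}[\cite{CGKMT}]\label{prop:known}
Each edge problem is solvable in polynomial time for all sentences with prefix $\forall\exists$ or $\exists^r\forall$. For each of the prefixes $\exists\forall\exists$, $\forall\forall\exists$, $\forall\exists\exists$ and $\forall\exists\forall$, it is $\W[2]$-hard for some sentence.
\end{proposition}

Replacing every atom $x\sim y$ by $x\ne y\wedge x\not\sim y$ keeps the prefix and complements the models. This gives the following observation from~\cite{FGT}.

\begin{observation}\label{obs:compl}
Complementing the graph and the sentence exchanges edge removal with edge completion and preserves edge editing. It changes neither $k$ nor the prefix.
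\end{observation}

\section{Upper bounds}\label{sec:upper}

We begin with Theorem~\ref{thm:vertex}(i). A direct translation of $\phi$ spends one large gate per block. We save one because the innermost block only tests whether $S$ hits a family of sets of bounded size. As in the normalization theorems for the $\W$-hierarchy~\cite[Chapter~7]{FG}, the circuit has inputs that stand for subsets of the solution.

\begin{lemma}\label{lem:vupper}
If the prefix $p$ of $\phi$ has $b=b(p)\ge3$, then \VR{\phi} is in $\W[b-1]$.
\end{lemma}

\begin{proof}
Write $\phi=\exists\mathbf{x}\,\forall\mathbf{y}_1\exists\mathbf{y}_2\cdots{\tt Q}\mathbf{y}_b\,\chi$, where $\mathbf{x}$ may be empty, $\chi$ is quantifier-free, and ${\tt Q}=\forall$ exactly if $b$ is odd. Let $q$ be the length of $\mathbf{y}_b$. Consider an instance $(G,k)$. We may assume $k<n$, since otherwise brute force is an $\FPT$ algorithm. Below, $\mathbf{u}$ and $\mathbf{v}_j$ range over the tuples of vertices with the lengths of $\mathbf{x}$ and $\mathbf{y}_j$.

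For $\mathbf{w}=\mathbf{u}\mathbf{v}_1\cdots\mathbf{v}_{b-1}$, let $\mathcal{H}_{\mathbf{w}}$ consist of the vertex sets of those $\mathbf{v}_b$ for which $\chi(\mathbf{w}\mathbf{v}_b)$ is false in $G$ (if $b$ is odd) or true in $G$ (if $b$ is even). Let $\mathcal{M}_{\mathbf{w}}$ be the family of inclusion-minimal hitting sets of $\mathcal{H}_{\mathbf{w}}$ of size at most $k$. Branching on a member that is not yet hit lists $\mathcal{M}_{\mathbf{w}}$ in time $q^kn^{\Oh(1)}$.

Suppose that $|S|\le k$ and that $\mathbf{w}$ avoids $S$. The value of $\chi$ on a tuple avoiding $S$ is the same in $G$ and in $G-S$. So ${\tt Q}\mathbf{y}_b\,\chi(\mathbf{w}\mathbf{y}_b)$ holds in $G-S$ if and only if $S$ hits $\mathcal{H}_{\mathbf{w}}$ (for odd $b$), or fails to hit it (for even $b$). That is,
\begin{equation}\label{eq:last}
G-S\models{\tt Q}\mathbf{y}_b\,\chi(\mathbf{w}\mathbf{y}_b)\iff
\begin{cases}
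T\subseteq S\text{ for some }T\in\mathcal{M}_{\mathbf{w}}&\text{if $b$ is odd,}\\
T\not\subseteq S\text{ for all }T\in\mathcal{M}_{\mathbf{w}}&\text{if $b$ is even.}
\end{cases}
\end{equation}

Let $\mathcal{D}$ consist of $\emptyset$, all singletons, and all subsets of members of the families $\mathcal{M}_{\mathbf{w}}$. The circuit has inputs $z_T$ for $T\in\mathcal{D}$, inputs $e_{i,v}$ for $i\in[k]$ and $v\in V(G)$, and inputs $a_{\mathbf{u}}$. An assignment encodes the set $S=\{v\mid z_{\{v\}}\text{ is true}\}$. Consider the conditions
\begin{gather}
z_\emptyset\wedge\bigwedge_{T\in\mathcal{D},\,v\in T}\bigl(z_T\leftrightarrow(z_{T\setminus\{v\}}\wedge z_{\{v\}})\bigr),\label{eq:cons}\\
\bigwedge_{v}\Bigl(z_{\{v\}}\to\bigvee_{i\in[k]}e_{i,v}\Bigr)\wedge\bigwedge_{i,\ v\ne v'}\neg(e_{i,v}\wedge e_{i,v'}).\label{eq:count}
\end{gather}
Condition~\eqref{eq:cons} says that $z_T$ is true exactly if $T\subseteq S$, and~\eqref{eq:count} forces $|S|\le k$. Both have weft at most $2\le b-1$.

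Let $U(\mathbf{v})=\bigwedge_{v\in\mathbf{v}}\neg z_{\{v\}}$, which needs only a constant number of binary gates. For $1\le j\le b-2$ and $\mathbf{w}=\mathbf{u}\mathbf{v}_1\cdots\mathbf{v}_j$ we build a circuit $C_j(\mathbf{w})$. Whenever $\mathbf{w}$ avoids $S$, it evaluates in $G-S$ the part of $\phi$ that follows $\mathbf{y}_j$. The quantifier over $T$ in~\eqref{eq:last} is of the same kind as that of $\mathbf{y}_{b-1}$, so the two can share a gate:
\[
C_{b-2}(\mathbf{w})=
\begin{cases}
\bigvee_{\mathbf{v}_{b-1},\;T\in\mathcal{M}_{\mathbf{w}\mathbf{v}_{b-1}}}\bigl(U(\mathbf{v}_{b-1})\wedge z_T\bigr)&\text{if $b$ is odd,}\\[1mm]
\bigwedge_{\mathbf{v}_{b-1},\;T\in\mathcal{M}_{\mathbf{w}\mathbf{v}_{b-1}}}\bigl(U(\mathbf{v}_{b-1})\to\neg z_T\bigr)&\text{if $b$ is even.}
\end{cases}
\]
For $j=b-2,\dots,2$, let $C_{j-1}(\mathbf{w})$ be $\bigwedge_{\mathbf{v}_j}(U(\mathbf{v}_j)\to C_j(\mathbf{w}\mathbf{v}_j))$ if $j$ is odd, and $\bigvee_{\mathbf{v}_j}(U(\mathbf{v}_j)\wedge C_j(\mathbf{w}\mathbf{v}_j))$ if $j$ is even. Then $C_j$ has weft at most $b-1-j$. The final circuit is the conjunction of~\eqref{eq:cons}, \eqref{eq:count} and
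\begin{equation}\label{eq:top}
\Bigl(\bigvee_{\mathbf{u}}a_{\mathbf{u}}\Bigr)\wedge\bigwedge_{\mathbf{u}}\bigl(a_{\mathbf{u}}\to U(\mathbf{u})\bigr)\wedge\bigwedge_{\mathbf{u},\mathbf{v}_1}\bigl((a_{\mathbf{u}}\wedge U(\mathbf{v}_1))\to C_1(\mathbf{u}\mathbf{v}_1)\bigr).
\end{equation}
It has weft at most $b-1$ and constant depth, and it is built in time $2^{\Oh(k)}n^{\Oh(1)}$. Every satisfying assignment encodes a solution $S$. Conversely, a solution $S$ and a witness $\mathbf{u}$ for $\mathbf{x}$ give a satisfying assignment of weight at most $2^k+k+1$.
\end{proof}

The next lemma gives Theorem~\ref{thm:edge}(i). Its first claim is the standard translation behind~\cite{DFR}.

\begin{lemma}\label{lem:eupper}
Let the prefix $p$ of $\phi$ have length $q$ and $b=b(p)\ge2$. Then each edge problem for $\phi$ is in $\W[b]$ and in $\W^*[q-1]$.
\end{lemma}

\begin{proof}
Let $(G,k)$ be an instance with $n,k\ge1$, and let $\chi$ be the quantifier-free part of $\phi$. Take an input $z_e$ for every pair $e$ that the problem allows us to modify. The true inputs form a set $F$. For each $q$-tuple $\mathbf{w}$, a circuit $\widehat\chi(\mathbf{w})$ of constant size and weft $0$ computes $\chi(\mathbf{w})$ in $G\triangle F$.

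For the first claim, replace each of the last $b-1$ blocks by a large gate. Treat the first universal block and the existential variables before it as in~\eqref{eq:top}, with all $U(\cdot)$ replaced by true. The weft is at most $b$. Some $a_{\mathbf{u}}$ must be true, so there is a satisfying assignment of weight at most $k+1$ if and only if $(G,k)$ is a {\sf yes}-instance.

For the second claim, use the inputs $z_e$ and inputs $y_{i,v}$ for $i\in[2k]$ and $v\in V(G)$. Build $t(v)=y_{1,v}\vee\dots\vee y_{2k,v}$ from binary gates. In weft $1$ we require that for each $i$ there is exactly one vertex $s_i$ with $y_{i,s_i}$ true, and that $z_{uv}\to(t(u)\wedge t(v))$ for all pairs $uv$. Thus $T=\{s_1,\dots,s_{2k}\}$ contains all endpoints of $F$, and weight at most $3k$ means $|F|\le k$. Let $\phi_j$ be $\phi$ without its first $j$ quantifiers.

Let $\mathbf{w}$ be a tuple of length $j\le q-1$ in which one entry is a symbol $*$ and the others are vertices. Write $\mathbf{w}[u]$ for the result of replacing $*$ by $u$. We build a circuit $B_i(\mathbf{w})$ of weft at most $q-j$ that computes $\phi_j(\mathbf{w}[s_i])$ in $G\triangle F$. For $j=q-1$ it is
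\[
\bigvee_{u,v}\bigl(y_{i,u}\wedge\widehat\chi(\mathbf{w}[u]v)\bigr)\qquad\text{or}\qquad\bigwedge_{u,v}\bigl(y_{i,u}\to\widehat\chi(\mathbf{w}[u]v)\bigr),
\]
according to whether the last quantifier is $\exists$ or $\forall$. For smaller $j$ it is one large gate over the circuits $B_i(\mathbf{w}v)$.

Next, for a tuple $\mathbf{w}$ of $j\le q-1$ vertices, we build a circuit $A(\mathbf{w})$ of weft at most $q-1-j$ that computes $\phi_j(\mathbf{w})$ in $G\triangle F$ whenever $\mathbf{w}$ avoids $T$. If $j=q-1$, then no tuple $\mathbf{w}v$ contains a pair of $F$. So $A(\mathbf{w})$ is a constant, namely the value of $\phi_{q-1}(\mathbf{w})$ in $G$. If $j<q-1$ and the next quantifier is $\exists$, put
\[
A(\mathbf{w})=\Bigl(\bigvee_v\bigl(\neg t(v)\wedge A(\mathbf{w}v)\bigr)\Bigr)\vee B_1(\mathbf{w}*)\vee\dots\vee B_{2k}(\mathbf{w}*),
\]
using binary gates for the outer disjunction. The case of $\forall$ is dual. For the empty tuple we obtain a circuit of polynomial size, weft at most $q-1$ and depth $\Oh(k)$ that evaluates $\phi$ in $G\triangle F$.
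\end{proof}

We turn to the tractable prefixes.

\begin{proof}[Proof of Theorem~\ref{thm:seth}(i)]
Let $\phi=\exists\mathbf{x}\forall\mathbf{y}\chi$ and try every value $\mathbf{u}$ of $\mathbf{x}$. For every $\mathbf{v}$ with $\chi(\mathbf{u}\mathbf{v})$ false, we must remove a vertex of $\mathbf{v}$ that is not in $\mathbf{u}$, and doing so suffices. This is an instance of \textsc{Hitting Set} with sets of size at most $s$. For every $s\ge2$, that problem is solvable in time $c^kn^{\Oh(1)}$ for some $c<s$~\cite{NR,Cygan}.
\end{proof}

Theorem~\ref{thm:kernel}(i) follows from Proposition~\ref{prop:known} and the next lemma.

\begin{lemma}\label{lem:aaa}
If $\phi$ has prefix $\forall\forall\forall$, then each edge problem for $\phi$ has a polynomial kernel.
\end{lemma}

\begin{proof}
Assume $n\ge3$. A graph satisfies $\phi$ exactly if all its three-vertex induced subgraphs do. Such a subgraph is determined by its number of edges, so $\phi$ forbids a set $I\subseteq\{0,1,2,3\}$ of these numbers. If $0,3\in I$, then no model has six or more vertices, by Ramsey's theorem. Otherwise Observation~\ref{obs:compl} lets us assume $0\notin I$. The case $I=\emptyset$ is trivial, and the following cases remain.
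\begin{itemize}
\item If $I=\{3\}$ or $I=\{2\}$, the models are the triangle-free graphs or the disjoint unions of cliques. Completion is polynomial in both cases. Removal and editing have polynomial kernels~\cite{BKM,GGHN,CK}; for triangle-free graphs they are the same problem. The case $I=\{1\}$ is complementary to $I=\{2\}$.
\item If $1,2\in I$, every model is complete or edgeless, and we test both options.
\item If $I=\{2,3\}$, the models are the graphs of maximum degree at most one. Adding edges is useless, and an optimal removal keeps a maximum matching.
\item If $I=\{1,3\}$, the models are the complete bipartite graphs, possibly with an empty side. If $n\le2k$, the instance is a kernel. Otherwise, for every solution, some vertex lies in no modified pair, and its neighborhood is one side. We test these $n$ candidates.\qedhere
\end{itemize}
\end{proof}

\section{Lower bounds}\label{sec:lower}

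Subsection~\ref{sub:constr} describes one construction that serves all four problems. Subsection~\ref{sub:hard} uses it to prove hardness for the $\W$-hierarchy. Subsection~\ref{sub:fine} treats the tractable prefixes.

\subsection{Encoding Boolean formulas by graphs}\label{sub:constr}

We have no colors and no spare variables with which to recognize the layers of a formula. Instead, the players will build an induced path, which forces them to walk down a tree. Twins mark the vertices where the walk should not start. The use of pendant vertices and of $2k+1$ copies of a gadget goes back to~\cite{FGT}.

Fix $d\ge2$. A \emph{$d$-instance} $(\Psi,\mathcal{Y},k)$ consists of a $d$-formula $\Psi$ over $X$, a family $\mathcal{Y}$ of subsets of $X$, and $k\ge1$. We require that all members of $\mathcal{Y}$ have at least two elements and all nodes of depth $1$ have at least two children. A set $A\subseteq X$ is \emph{good} if $|A|\le k$, $A$ satisfies $\Psi$, and $A$ hits $\mathcal{Y}$.

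\begin{lemma}\label{lem:source}
Deciding whether a $d$-instance has a good set is $\W[d]$-hard.
\end{lemma}

\begin{proof}
We reduce from Proposition~\ref{prop:wsat}, assuming $2\le k\le|X|$. If $d$ is even, the formula is monotone and we take $\mathcal{Y}=\emptyset$. If $d$ is odd, use the variables $X\times[k]$ and let $\mathcal{Y}=\{X\times\{i\}\mid i\in[k]\}$. Replace each leaf $\neg v$, whose parent is a conjunction, by the $k$ leaves $\neg(v,1),\dots,\neg(v,k)$. For all $v$ and $i<j$, add the conjunct $\neg(v,i)\vee\neg(v,j)$, padded to depth $d$ by nodes with one child. The good sets are then the sets $\{(v_1,1),\dots,(v_k,k)\}$ where $v_1,\dots,v_k$ are distinct and form a satisfying assignment of the original formula. In both cases, duplicating subtrees gives every node of depth $1$ at least two children.
\end{proof}

\paragraph{The graph.}
The construction has two versions. In the \emph{vertex version}, put $m=d+1$, and let $\Psi^+$ be the tree $\Psi$ in which every leaf gets one child with the same label. In the \emph{edge version}, assume $d\ge3$ and put $m=d$ and $\Psi^+=\Psi$. In both versions the leaves of $\Psi^+$ have depth $m\ge3$.

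The \emph{terminals} of $G$ are the variables in $X$ and, in the edge version, a vertex $h$. Each leaf of $\Psi^+$ is \emph{represented} by its variable. The rest of $G$ consists of $2k+1$ disjoint copies of the following gadget, all attached to the same terminals.
\begin{itemize}
\item Each node of $\Psi^+$ of depth $1$ is represented by one vertex, called a \emph{main root}. Each node of depth $2,\dots,m-1$ is represented by two vertices. The representatives of a node are adjacent to all representatives of its children.
\item For each $Y\in\mathcal{Y}$ there is a \emph{selector root} $u_Y$ adjacent to all of $Y$. For each $v\in Y$ there are two \emph{$(Y,v)$-selectors}, both adjacent to $u_Y$ and $v$.
\item For each terminal there are two \emph{pendant} vertices, adjacent only to that terminal.
\end{itemize}
In the edge version, $h$ is also adjacent to all variables, all roots, all selectors, and all representatives of nodes of depth $2$. There are no other edges. Vertices other than roots and terminals come in pairs of twins. They remain twins if we remove only terminals, or only edges between terminals.

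Let $G'=G-S$ with $|S|\le k$ in the vertex version, and $G'=G\triangle F$ with $|F|\le k$ in the edge version. A copy of the gadget is \emph{clean} if it contains no vertex of $S$, respectively no endpoint of a pair in $F$. At least one copy is clean. Its vertices have the same neighbors in $G'$ as in $G$, except for removed variables.

A sequence $x_1\cdots x_j$ of vertices of $G'$ is a \emph{descent} in a copy $B$ if $x_1$ is a main root of $B$ and each $x_{i+1}$ represents, in $B$ or among the terminals, a child of the node of $x_i$.

\begin{lemma}\label{lem:clean}
Let $B$ be a clean copy. The following hold in $G'$.
\begin{itemize}
\item[(a)] No root of $B$ has a twin.
\item[(b)] If $x_1\cdots x_j$ is a descent in $B$ with $2\le j<m$, then $x_1\cdots x_jy$ is an induced path if and only if it is a descent in $B$.
\item[(c)] If $x_1x_2$ is a descent in $B$, then $x_1$ and $x_2$ have no common neighbor in the vertex version, and $h$ is their only common neighbor in the edge version.
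\end{itemize}
\end{lemma}

\begin{proof}
A root $r$ has two neighbors in $B$ that represent different children or are selectors for different variables. Their common neighbors other than $r$ are terminals. So a twin of $r$ would be a terminal. But every terminal of $G'$ has a pendant neighbor in $B$, which is not adjacent to $r$. This proves (a).

Descents are induced paths by construction. A neighbor of $x_j$ that does not extend the descent is $x_{j-1}$, or the other representative of the node of $x_{j-1}$ (if $j\ge3$), or $h$ (if $j=2$). The first repeats a vertex, the second is adjacent to $x_{j-2}$, and the third is adjacent to $x_1$. This proves (b). The same list for $j=2$ proves (c).
\end{proof}

\paragraph{The sentence.}
Our sentences quantify $\forall x_1\exists x_2\forall x_3\cdots$ up to $x_m$. In the edge version there is one more variable $c$. The winner of a play is given by the first applicable rule below, where $\theta$ and $\lambda$ are quantifier-free formulas chosen later.
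\begin{itemize}
\item[(R1)] If $x_1\not\sim x_2$, Verifier wins exactly if $x_1\ne x_2\wedge(x_3\sim x_1\leftrightarrow x_3\sim x_2)$.
\item[(R2)] If $x_1,x_2,x_3$ form a triangle, Verifier wins exactly if $\theta$ holds.
\item[(R3)] If $x_1\cdots x_j$ is not an induced path for some $j\in\{3,\dots,m\}$, take the least such $j$. The player who chose $x_j$ loses.
\item[(R4)] Otherwise, Verifier wins exactly if $\lambda$ holds.
\end{itemize}
The winner depends only on equalities and adjacencies among the chosen vertices. Hence the rules define a quantifier-free formula. We record three facts about the game on $G'$ that hold for all $\theta$ and $\lambda$.
\begin{itemize}
\item[(F1)] If $x_1$ has a twin or a neighbor of degree one, Verifier wins by choosing it as $x_2$. She wins by (R1) in the first case and by (R3) with $j=3$ in the second.
\item[(F2)] If $x_1$ is a root of a clean copy and $x_2\not\sim x_1$, Falsifier can win by (R1). This is Lemma~\ref{lem:clean}(a).
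\item[(F3)] Evaluate the nodes of $\Psi$ under some $A\subseteq X$, and let $x_1x_2$ be a descent in a clean copy. If the node of $x_2$ is true, Verifier can ensure that $x_3=h$, or she wins by (R3), or $x_1\cdots x_d$ is a descent to a true leaf of $\Psi$. If it is false, Falsifier can ensure that he wins by (R3), or $x_1\cdots x_d$ is a descent to a false leaf of $\Psi$.
\end{itemize}
To see (F3), note that Verifier moves from nodes of odd depth, which are disjunctions, and Falsifier from conjunctions. So the player favored by the value of $x_2$ can preserve that value along the descent. The required representatives exist in $G'$, because the copy is clean and, in the edge version, no variable is removed. By Lemma~\ref{lem:clean}(b,c), an opponent who leaves the descent loses by (R3), unless the move is $x_3=h$.

\subsection{W[$d$]-hardness}\label{sub:hard}

\begin{lemma}\label{lem:vhard}
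For every $d\ge2$ there is a sentence $\phi$ with prefix $\alt_{d+1}$ such that \VR{\phi} is $\W[d]$-hard.
\end{lemma}

\begin{proof}
Use the vertex version. Let $\theta$ be false, and let $\lambda$ be the constant that makes the player who chose $x_m$ win in (R4). By Lemma~\ref{lem:source}, it suffices to show that a good set exists if and only if $(G,k)$ is a {\sf yes}-instance.

First consider the last move. Let $G'=G-S$ and $A=S\cap X$, and let $x_1\cdots x_d$ be a descent in a clean copy to a leaf of $\Psi$ labeled $v$. By Lemma~\ref{lem:clean}(b), the player who chooses $x_{d+1}$ can win if and only if $v$ is still present, that is, $v\notin A$. For even $d$, this player is Falsifier and the leaf stands for $v$. For odd $d$, it is Verifier and the leaf stands for $\neg v$. In both cases,
\begin{equation}\label{eq:leaf}
\text{Verifier wins from $x_1\cdots x_d$ if and only if the leaf is true under $A$.}
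\end{equation}

Suppose that $A$ is good and take $S=A$, so that all copies are clean. If $x_1$ is not a root, Verifier wins by (F1). If $x_1=u_Y$, she chooses an adjacent $(Y,v)$-selector with $v\in A$. It has degree one in $G'$, so (F1) applies again. If $x_1$ is a main root, its node is true. She moves to a true child and wins by (F3) and~\eqref{eq:leaf}.

Suppose that there is no good set, and let $|S|\le k$. Put $A=S\cap X$. Falsifier plays in a clean copy. If $A$ misses some $Y\in\mathcal{Y}$, he chooses $x_1=u_Y$. By (F2) we may assume $x_2\sim x_1$, so $x_2$ is a variable $v\in Y$ or a $(Y,v)$-selector. Since $v$ is present, he can complete a triangle and wins by (R2). Otherwise $A$ falsifies $\Psi$, and he chooses a main root whose node is false. By (F2) we may assume that $x_2$ represents a child of this node. That child is false, so he wins by (F3) and~\eqref{eq:leaf}.
\end{proof}

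Every prefix $p$ contains $\alt_{b(p)}$ as a subsequence. Lemmas~\ref{lem:vupper} and~\ref{lem:vhard} therefore prove Theorem~\ref{thm:vertex}.

For edges, the value of a variable $v$ is stored in the pair $hv$. One extra quantifier is needed to name $h$. The next lemma shows that its kind and its position are irrelevant.

\begin{lemma}\label{lem:ehard}
Let $d\ge3$, and let $p$ arise from $\alt_d$ by inserting one quantifier anywhere. Then there is a sentence $\phi$ with prefix $p$ such that \textsc{Edge-Removal to $\phi$} and \textsc{Edge-Editing to $\phi$} are $\W[d]$-hard.
\end{lemma}

\begin{proof}
Use the edge version, and let $c$ be the inserted variable. Put
\[
\tau=(c\sim x_1\wedge c\sim x_2),\qquad \kappa=(\tau\wedge c\sim x_3),\qquad
\ell=\begin{cases}c\not\sim x_d&\text{if $d$ is even,}\\ c\sim x_d&\text{if $d$ is odd.}\end{cases}
\]
Choose $\theta$ and $\lambda$ according to the following table.
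\[
\begin{array}{c|l|l|l}
\text{Type}&\text{Inserted quantifier}&\theta&\lambda\\\hline
1&\exists c\text{ before }x_3&\tau\wedge\neg\kappa&\tau\wedge\ell\\
2&\exists c\text{ after }x_3&c\sim x_2\wedge c\ne x_1\wedge c\ne x_3\wedge\neg\kappa&\tau\wedge\ell\\
3&\forall c\text{ before }x_2&\neg\kappa&c\ne x_2\wedge(\tau\to\ell)\\
4&\forall c\text{ after }x_2&\neg\kappa&\tau\to\ell
\end{array}
\]
For a set $F$ of at most $k$ pairs, let $G'=G\triangle F$ and $A=\{v\in X\mid hv\in F\}$. If $x_1\cdots x_d$ is a descent in a clean copy, then Lemma~\ref{lem:clean}(c) and the definition of $A$ give:
\begin{equation}\label{eq:hub}
\text{$\tau$ holds exactly if $c=h$, and for $c=h$, $\ell$ is the value of the leaf under $A$.}
\end{equation}
We show that a good set yields a solution that only removes edges, and that without a good set even editing fails. This proves both claims.

\medskip\noindent\emph{Suppose that $A$ is good.}
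Let $F=\{hv\mid v\in A\}\subseteq E(G)$, so that all copies are clean. In types 1 and 2, Verifier chooses $c=h$ unless we say otherwise. If $x_1$ is not a root, she wins by (F1).

Let $x_1=u_Y$. She chooses an adjacent $(Y,v)$-selector $x_2$ with $v\in A$. Its neighbors are $x_1$, $v$ and $h$. So Falsifier loses by (R3) unless $x_3\in\{v,h\}$, in which case (R2) applies. The common neighbors $v$ and $h$ of $x_1,x_2$ are nonadjacent in $G'$, so $\kappa$ is false for every $c$. Thus $\theta$ holds in types 1, 3 and 4. In type 2, she makes $\theta$ true by choosing the vertex of $\{v,h\}$ other than $x_3$ as $c$.

Let $x_1$ be a main root. She moves to a representative $x_2$ of a true child. There are two of them, so in type 3 she can ensure $x_2\ne c$. Then she follows (F3). If $x_3=h$, then (R2) applies, and $\kappa$ is false for every $c$ by Lemma~\ref{lem:clean}(c). Again $\theta$ holds in types 1, 3 and 4. In type 2, she makes it true by choosing as $c$ a representative of a child of the node of $x_2$. If the play descends to a true leaf, then $\lambda$ holds by~\eqref{eq:hub}. Hence $G-F\models\phi$.

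\medskip\noindent\emph{Suppose that there is no good set.}
Let $F$ be any set of at most $k$ pairs. Then $A$ misses some $Y\in\mathcal{Y}$ or falsifies $\Psi$. Accordingly, Falsifier chooses as $x_1$ the root $u_Y$ or a main root with a false node, in a clean copy $B$. In types 3 and 4, he chooses $c=h$ unless we say otherwise. By (F2) we may assume $x_2\sim x_1$. There are three possibilities.

\emph{$x_1x_2$ is a descent.} Then the node of $x_2$ is false. By (F3), he wins or the play descends to a false leaf. In the latter case $\lambda$ is false by~\eqref{eq:hub}.

\emph{$x_2$ is a $(Y,v)$-selector.} Its neighbors are $x_1$, $v$ and $h$, and they are pairwise adjacent because $v\notin A$. In type 1, he chooses $x_3\in\{v,h\}\setminus\{c\}$, so that $\tau$ implies $\kappa$. In the other types he chooses $x_3=v$, so that $c=h$ makes $\kappa$ true. In type 2, $h$ is the only neighbor of $x_2$ outside $\{x_1,x_3\}$, and in types 3 and 4 he chooses $c=h$ himself. In every type, (R2) applies and $\theta$ is false.

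\emph{$x_2$ is a terminal.} Then $x_2=h$, or $x_1=u_Y$ and $x_2\in Y$. He chooses a pendant neighbor of $x_2$ in $B$ as $x_3$. The path $x_1x_2x_3$ is induced and cannot be extended, so for $d\ge4$ he wins by (R3). For $d=3$, rule (R4) applies, and $\ell$ holds only for $c=x_2$. Thus $\tau$ and $\ell$ exclude each other, which settles types 1 and 2. In types 3 and 4, it suffices to make $\tau$ true. If $x_2\in Y$, the choice $c=h$ does so, because $x_2\notin A$. If $x_2=h$ in type 4, he does so by choosing a neighbor of $x_1$ in $B$ as $c$. Finally, if $x_2=h$ in type 3, then $c=x_2$ and $\lambda$ is false.

Hence $G\triangle F\not\models\phi$.
\end{proof}

By Lemma~\ref{lem:ehard}, Observation~\ref{obs:compl} and, for $d=2$, Proposition~\ref{prop:known}, each edge problem can be $\W[d]$-hard whenever $d\ge2$ and $\alt_d$ is a \emph{proper} subsequence of $p$. We can take $d=b(p)$ if $p\ne\alt_{b(p)}$, and $d=b(p)-1$ otherwise. With Lemma~\ref{lem:eupper}, this proves Theorem~\ref{thm:edge}.

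\subsection{Running time and kernelization lower bounds}\label{sub:fine}

The next lemma gives Theorem~\ref{thm:seth}(ii). To pass from base $2$ to base $s$ we group variables, in the manner of Lokshtanov, Marx and Saurabh~\cite{LMS}.

\begin{lemma}\label{lem:seth}
Let $s\ge2$ and $0<\varepsilon<1$, and let
\[
\phi=\forall x_1\cdots\forall x_s\exists y\,\Bigl[\Bigl(\bigwedge_{i<j}x_i\sim x_j\Bigr)\to\bigwedge_i y\sim x_i\Bigr].
\]
If \VR{\phi} is solvable in time $(s-\varepsilon)^kn^{\Oh(1)}$, then SETH fails.
\end{lemma}

\begin{proof}
The sentence says that every clique of size $s$ has a common neighbor. Choose an integer $\beta$ with $s^\beta\ge2(s-\varepsilon)^\beta$ and put $\gamma=\lfloor\beta\log_2s\rfloor$. Then $(s-\varepsilon)^\beta<2^\gamma\le s^\beta$.

Take a $q$-CNF formula with $N$ variables. Split them into $\lceil N/\gamma\rceil$ groups of size at most $\gamma$, and fix a surjection from $[s]^\beta$ onto the assignments of each group. With $k=\beta\lceil N/\gamma\rceil$, the words $a\in[s]^k$ now encode all assignments. The value of a clause depends on a set $I\subseteq[k]$ of at most $q\beta$ positions.

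For each $i\in[k]$, create a clique $Z_i=\{i\}\times[s]$. For each clause and each map $\rho\colon I\to[s]$ that falsifies it, create a new clique $K_\rho$ of size $s$. Join all its vertices to the vertices $(i,\rho(i))$ for $i\in I$. For fixed $q$, the graph has polynomial size.

No $Z_i$ has a common neighbor. So a solution of size at most $k$ must have the form $\{(i,a_i)\mid i\in[k]\}$ for a word $a$. Remove such a set. The neighbors of any $K_\rho$ outside $K_\rho$ are pairwise nonadjacent. Hence every remaining clique of size $s$ either is some $K_\rho$, or consists of $s-1$ vertices of some $K_\rho$ and one vertex $(i,\rho(i))$. In the second case, the last vertex of $K_\rho$ is a common neighbor. The clique $K_\rho$ has a common neighbor exactly if $a_i\ne\rho(i)$ for some $i\in I$. Thus the set is a solution if and only if $a$ encodes a satisfying assignment.

The assumed algorithm therefore solves $q$-SAT in time $\delta^N$ times a polynomial, where $\delta=(s-\varepsilon)^{\beta/\gamma}<2$ does not depend on $q$. This contradicts SETH.
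\end{proof}

\begin{lemma}\label{lem:eaa}
For $\phi=\exists x\forall y\forall z\,\neg(x\sim y\wedge x\sim z\wedge y\sim z)$, neither \textsc{Edge-Removal to $\phi$} nor \textsc{Edge-Editing to $\phi$} has a polynomial kernel, unless ${\sf NP}\subseteq{\sf coNP}/{\sf poly}$.
\end{lemma}

\begin{proof}
Let $(G_1,k),\dots,(G_t,k)$ be instances of \textsc{Vertex Cover} with a common $k\le\min_i|V(G_i)|$. By the cross-composition theorem~\cite{BJK}, it suffices to build in polynomial time one instance with parameter $k$ that is positive exactly if some $(G_i,k)$ is. Take the disjoint union of the $G_i$. For each $i$, add a vertex $a_i$ adjacent to all of $V(G_i)$. For each $v\in V(G_i)$, add $2k+2$ new vertices that form a clique with $v$.

The sentence asks for a vertex that lies in no triangle. Every vertex other than the $a_i$ lies in $k+1$ edge-disjoint triangles, so only some $a_i$ can qualify. If $C$ is a vertex cover of $G_i$, removing the edges $a_iv$ for $v\in C$ destroys all triangles through $a_i$. Conversely, suppose that at most $k$ modifications destroy them. Take $v$ for each removed edge $a_iv$, and one endpoint of each removed edge of $G_i$. This is a vertex cover of $G_i$ of size at most $k$.
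\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}(ii)]
If $b(p)\ge2$, then $p\ne\forall\exists$, and Theorem~\ref{thm:edge} gives a $\W[2]$-hard problem. It has no kernel at all unless $\FPT=\W[2]$. Otherwise $p=\exists^r\forall^s$ contains $\exists\forall\forall$ or $\forall\forall\forall\forall$. In the first case we use Lemma~\ref{lem:eaa}. In the second we use the sentence that forbids an induced four-cycle. For this property, removal and editing have no polynomial kernels unless ${\sf NP}\subseteq{\sf coNP}/{\sf poly}$~\cite{CaiCai}. Observation~\ref{obs:compl} transfers both bounds to completion.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have found the exact level of the $\W$-hierarchy for vertex removal under every intractable prefix. One may hope to go further and classify individual sentences. No effective classification of this kind exists.

\begin{observation}
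If $\FPT\neq\W[2]$, then it is undecidable whether \VR{\phi} is $\FPT$ for a given sentence $\phi$.
\end{observation}

\begin{proof}
Let $\psi$ be the sentence of Lemma~\ref{lem:vhard} for $d=2$. Given a sentence $\alpha$, let $\phi$ say that $\psi$ holds and that the neighborhood of some vertex induces a nonempty model of $\alpha$. If no nonempty graph satisfies $\alpha$, the problem is trivial. Otherwise fix such a graph $M$. Add two nonadjacent vertices joined to all of $V(M)$, and two pendant vertices at each vertex of $M$. Include the result as a new component in the reduction of Lemma~\ref{lem:vhard}. Verifier wins from all its vertices by (F1), and Falsifier's strategy is unaffected. So the problem is $\W[2]$-hard. The claim follows from Trakhtenbrot's theorem that satisfiability over finite graphs is undecidable; see~\cite{EF}.
\end{proof}

One family of cases remains open. For the edge problems and the prefix $\alt_b$ with $b\ge4$, we have $\W[b-1]$-hardness and membership in $\W^*[b-1]\cap\W[b]$. Is there a sentence with prefix $\forall\exists\forall\exists$ whose editing problem is $\W^*[3]$-complete? If so, placing this prefix in $\W[3]$ would be equivalent to proving $\W^*[3]=\W[3]$.

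\end{document}
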